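\documentclass{article}
\usepackage{amsmath,amssymb,bbm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\dT}{\mathbb{T}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nex}{\overline{\mathcal{E}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ind}[1]{\mathbbm{1}_{\{#1\}}}
\newcommand{\sg}{\sum_{k\in\dG_n^*}}
\newcommand{\hyp}[1]{\textup{\textbf{(#1)}}}
\newcommand{\stab}[1]{\textup{\textbf{(S}}$_{#1}$\textup{\textbf{)}}}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1 }}{\hspace*{\fill}$\Box$\par\medskip}

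\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\title{Necessary and sufficient conditions for least-squares estimation in random coefficients bifurcating autoregressive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study least-squares estimation for a bifurcating autoregressive process with random coefficients observed on a Galton-Watson tree, without assuming stability. We find the exact region in which the autoregressive coefficients are estimated consistently. It extends far into the explosive regime, where its boundary is the freezing transition of a branching random walk. We also prove that the estimator is asymptotically normal at the usual rate if and only if a fourth-order stability condition holds, and under this condition we obtain a law of the iterated logarithm.
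\end{abstract}

\section{Introduction}

Bifurcating autoregressive (BAR) processes go back to Cowan and Staudte \cite{CS86}, who used them to describe how a quantitative trait passes from a cell to its two daughters. In order to test for ageing in E.~coli, Guyon \cite{Guy07} let the two daughters obey different regressions and developed the theory of bifurcating Markov chains. A martingale treatment was given in \cite{BSG09}, and incomplete genealogies were modelled by Galton-Watson trees in \cite{DM10,SGM11}.

Random coefficients were brought into this setting by Bui and Huggins \cite{BH99}. We consider the asymmetric model with missing data (R-BAR) of de Saporta, G\'egout-Petit and Marsalle \cite{SGM12}. Let $B$ be the random slope of a typical observed cell and $m>1$ the mean number of observed daughters. It is proved in \cite{SGM12} that the least-squares estimator $\wh{\bs\theta}_n$ is strongly consistent if the noise has $8$ moments and $\dE[B^8]<1$. With $16$ moments and $\dE[B^{16}]<1$, the estimator is asymptotically normal and $\|\wh{\bs\theta}_n-\bs\theta\|^2=o(n^\delta m^{-n})$ for all $\delta>1/2$. The central limit theorem for the noise covariances uses $32$ moments. On a fully observed tree, Bercu and Blandin \cite{BB12} obtain all the central limit theorems with $16$ moments, and point out that $8$ suffice for the bracket of the main martingale to converge. Blandin \cite{Bla12} treats a different, weighted, estimator under second-order stability and with noise moments of order larger than $4$. We know of no necessary condition for $\wh{\bs\theta}_n$, and of no result on it when $\dE[B^2]\geq1$. For explosive random coefficient time series, least squares are known to be inconsistent \cite{HB05}.

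In this paper, we replace these sufficient conditions by necessary and sufficient ones. Set $\lambda=\dE[B^2]$ and $h=\log(m\lambda)-\lambda^{-1}\dE[B^2\log B^2]$. Degenerate laws aside, the estimators of the two slopes are strongly consistent if and only if
\begin{equation}\label{C}
\lambda<1,\qquad\text{or}\qquad \lambda=1\text{ and }h\geq0,\qquad\text{or}\qquad\lambda>1\text{ and }h>0.
\end{equation}
Thus, on a tree, least squares may be consistent for arbitrarily explosive processes. If $|\dE[B]|\leq1$, the whole vector $\wh{\bs\theta}_n$ is strongly consistent if and only if (\ref{C}) holds and $\lambda<m$. It is asymptotically normal at the usual rate if and only if the noise has $4$ moments and $\dE[B^4]<1$. In that case the exact almost sure order of $\|\wh{\bs\theta}_n-\bs\theta\|^2$ is $m^{-n}\log n$. For the noise covariances, $4$ moments give consistency and $8$ give asymptotic normality. We do not determine when the intercepts are consistently estimated if $|\dE[B]|>1$.

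Our approach rests on a comparison with a branching random walk. The slopes cease to be consistent when a single cell carries, infinitely often, a positive fraction of $\sum X_k^2$. The condition $h>0$ is that of Biggins' martingale convergence theorem \cite{Big77,Lyo97}. To pass from the vanishing of a martingale to the existence of dominant cells, we adapt an idea of Carmona and Hu \cite{CH06} for directed polymers. For the rate of convergence, we combine truncation and the Berry-Esseen inequality, as is classical for branching processes \cite{HL71,AH83}; see \cite{IK15} for Biggins' martingale. A law of the iterated logarithm for bifurcating Markov chains on the complete tree is given in \cite{BDG14}. It concerns a class of functions that is stable under squaring, which for polynomials requires moments of all orders.

Section~\ref{s:model} describes the model, and Section~\ref{s:est} the estimators and our results. Section~\ref{s:bmc} contains a law of large numbers that loses no moment. The region of consistency is determined in Section~\ref{s:brw}. Section~\ref{s:mart} deals with martingales and the rate of convergence, and Section~\ref{s:clt} with asymptotic normality. In Section~\ref{s:data} we go back to the E.~coli data analysed in \cite{SGM12}.

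\section{Model}\label{s:model}

Cell $k\geq1$ is the mother of cells $2k$ and $2k+1$. The $n$-th generation is $\dG_n=\{2^n,\ldots,2^{n+1}-1\}$, and $\dT_n=\dG_0\cup\cdots\cup\dG_n$. Starting from $X_1$, the R-BAR process is defined by
\begin{equation}\label{model}
\left\{\begin{array}{lcl}
X_{2k}&=&(a+\veps_{2k})+(b+\eta_{2k})X_k,\\
X_{2k+1}&=&(c+\veps_{2k+1})+(d+\eta_{2k+1})X_k,
\end{array}\right.
\end{equation}
which we abbreviate as $X_k=A_k+B_kX_{[k/2]}$ for $k\geq2$. Cell $k$ is observed if $\delta_k=1$, where $\delta_1=1$, $\delta_{2k+i}=\delta_k\xi_k^i$ and $\bs\xi_k=(\xi_k^0,\xi_k^1)\in\{0,1\}^2$. We write $\dG_n^*$ and $\dT_n^*$ for the sets of observed cells of $\dG_n$ and $\dT_n$. Set $q_i=\dP(\xi_1^i=1)$ and $m=q_0+q_1$. The following assumptions are in force throughout.
\begin{description}
\item[(H.1)] The vectors $(\veps_{2k},\eta_{2k},\veps_{2k+1},\eta_{2k+1})$, $k\geq1$, are i.i.d. and independent of $X_1$.
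\item[(H.2)] Their entries are centered and have moments of order $2p$ for some $p\in(1,2]$. The variances of $\eta_2$ and $\eta_3$ are positive.
\item[(H.3)] The $\bs\xi_k$ are i.i.d. and independent of $X_1$ and of the noise.
\item[(H.4)] $m>1$.
\end{description}
They are weaker than the first four assumptions of \cite{SGM12}, and no moment of $X_1$ is required. By \hyp{H.4}, $q_0$, $q_1$ and $\dE[\xi_1^0\xi_1^1]$ are positive. The Galton-Watson martingale $W_n=m^{-n}|\dG_n^*|$ converges to a limit $W$, which is a.s. positive on the non-extinction set $\nex$. We write $\dP_{\nex}$ for $\dP(\,\cdot\,|\,\nex)$.

Let $(A,B)$ be distributed as $(A_{2+i},B_{2+i})$ with probability $q_i/m$, $i\in\{0,1\}$, and set
\[
\beta=\dE[B],\qquad\lambda=\dE[B^2],\qquad h=\log(m\lambda)-\lambda^{-1}\dE[B^2\log B^2],
\]
with $0\log0=0$. Note that $\beta^2<\lambda$. Two non-degeneracy conditions will be used.
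\begin{description}
\item[(N.1)] There is no $x\in\dR$ such that $A+Bx=x$ a.s.
\item[(N.2)] $\dP(B^2\in\{0,m\lambda\})<1$.
\end{description}
Without \hyp{N.1}, the process started from $x$ is constant and the parameters cannot be identified. Condition \hyp{N.2} only removes some laws for which $|B|$ takes two values and $h=0$. Finally, for $s\geq1$, stability of order $s$ is the condition
\begin{description}
\item[\stab{s}] $\dE[|A|^s]<\infty$ and $\dE[|B|^s]<1$.
\end{description}
It implies stability of every lower order. The stability assumption of \cite{SGM12} with parameter $\kappa$ corresponds to $s=4\kappa$.

\section{Estimation}\label{s:est}

\subsection{Estimators}

We use the estimators of \cite{SGM12}. Let $\wh{\bs\theta}_n=(\wh a_n,\wh b_n,\wh c_n,\wh d_n)^t$ be a minimizer of
\[
\sum_{k\in\dT_{n-1}}\delta_{2k}(X_{2k}-a-bX_k)^2+\delta_{2k+1}(X_{2k+1}-c-dX_k)^2
\]
over $(a,b,c,d)$, and let $\bs\theta$ be the true parameter. Set $\omega_k=(\bs\xi_k,\veps_{2k},\eta_{2k},\veps_{2k+1},\eta_{2k+1})$ and
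\[
\eps_{2k+i}=\delta_{2k+i}(\veps_{2k+i}+\eta_{2k+i}X_k),\qquad e_i(x,\omega_1)=\xi_1^i(\veps_{2+i}+\eta_{2+i}x).
\]
With $\bs\phi(x)=(1,x)^t$ and $\bs D=(e_0,xe_0,e_1,xe_1)^t$, the normal equations read
\begin{equation}\label{normal}
\bs S_{n-1}(\wh{\bs\theta}_n-\bs\theta)=\sum_{k\in\dT_{n-1}^*}\bs D(X_k,\omega_k),\qquad
\bs S_n=\sum_{k\in\dT_n}\mathrm{diag}(\delta_{2k},\delta_{2k+1})\otimes\bs\phi\bs\phi^t(X_k).
\end{equation}

When dealing with the noise covariances, we assume as in \cite{SGM12} that $\dE[\veps_2^2]=\dE[\veps_3^2]$ and $\dE[\eta_2^2]=\dE[\eta_3^2]$. The parameters are
\[
\bs\sigma=\dE\big[(\veps_2^2,\veps_2\eta_2,\veps_3\eta_3,\eta_2^2)^t\big],\qquad
\bs\rho=\dE\big[(\veps_2\veps_3,\tfrac12(\veps_2\eta_3+\veps_3\eta_2),\eta_2\eta_3)^t\big].
\]
For $k\in\dG_n$, the residuals are $\wh\eps_{2k}=\delta_{2k}(X_{2k}-\wh a_n-\wh b_nX_k)$ and $\wh\eps_{2k+1}=\delta_{2k+1}(X_{2k+1}-\wh c_n-\wh d_nX_k)$. Let $\bs r_0(x)=(1,2x,0,x^2)^t$, $\bs r_1(x)=(1,0,2x,x^2)^t$ and $\bs r(x)=(1,2x,x^2)^t$. The estimators are
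\begin{align*}
\wh{\bs\sigma}_n&=\bs U_{n-1}^{-1}\sum_{k\in\dT_{n-1}}\sum_{i=0}^1\bs r_i(X_k)\wh\eps_{2k+i}^{\,2},&
\bs U_n&=\sum_{k\in\dT_n}\sum_{i=0}^1\delta_{2k+i}\bs r_i\bs r_i^t(X_k),\\
\wh{\bs\rho}_n&=\bs V_{n-1}^{-1}\sum_{k\in\dT_{n-1}}\bs r(X_k)\wh\eps_{2k}\wh\eps_{2k+1},&
\bs V_n&=\sum_{k\in\dT_n}\delta_{2k}\delta_{2k+1}\bs r\bs r^t(X_k).
\end{align*}
We also set $\bs D^\sigma=\sum_i\bs r_i(e_i^2-\xi_1^i\bs r_i^t\bs\sigma)$ and $\bs D^\rho=\bs r(e_0e_1-\xi_1^0\xi_1^1\bs r^t\bs\rho)$.

Under \stab{2}, let $\mu$ be the invariant law of the random map $x\mapsto A+Bx$, and let $Y$ have law $\mu$ and be independent of $\omega_1$. Whenever the moments exist, set
\[
\bs S=\mathrm{diag}(q_0,q_1)\otimes\dE[\bs\phi\bs\phi^t(Y)],\qquad
\bs U=\sum_iq_i\dE[\bs r_i\bs r_i^t(Y)],\qquad
\bs V=\dE[\xi_1^0\xi_1^1]\,\dE[\bs r\bs r^t(Y)],
\]
and let $\bs\Gamma$, $\bs\Gamma^\sigma$, $\bs\Gamma^\rho$ be the covariance matrices of $\bs D$, $\bs D^\sigma$, $\bs D^\rho$ evaluated at $(Y,\omega_1)$. Under \hyp{N.1}, $\mu$ is not a Dirac mass, so that $\bs S$ is invertible. If the support of $\mu$ has at least three points, $\bs U$ and $\bs V$ are invertible too.

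\subsection{Main results}

Our first result gives the region of consistency for the slopes.

\begin{Theorem}\label{th:slopes}
Assume \hyp{H.1-4} and \hyp{N.1-2}. If (\ref{C}) holds, then $(\wh b_n,\wh d_n)\to(b,d)$ a.s. on $\nex$. If (\ref{C}) fails, then a.s. on $\nex$,
\[
\limsup_{n\to\infty}|\wh b_n-b|>0\qquad\text{and}\qquad\limsup_{n\to\infty}|\wh d_n-d|>0.
\]
\end{Theorem}

The next one includes the intercepts. Its extra assumption holds automatically if $\lambda\leq1$ or if $\max(|b|,|d|)\leq1$.

\begin{Theorem}\label{th:vector}
Assume \hyp{H.1-4}, \hyp{N.1-2} and $|\beta|\leq1$. Then $\wh{\bs\theta}_n\to\bs\theta$ a.s. on $\nex$ if and only if (\ref{C}) holds and $\lambda<m$.
\end{Theorem}

We then obtain the exact rate of convergence.

\begin{Theorem}\label{th:rate}
Assume \hyp{H.1-4}, \hyp{N.1} and \stab{4}. Let $\bs\Lambda=\bs S^{-1}\bs\Gamma\bs S^{-1}$ and let $\|\bs\Lambda\|$ be its largest eigenvalue. Then a.s. on $\nex$,
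\[
\limsup_{n\to\infty}\frac{|\dT_{n-1}^*|}{2\log n}\|\wh{\bs\theta}_n-\bs\theta\|^2=\|\bs\Lambda\|,\qquad
\lim_{n\to\infty}\frac1n\sum_{\ell=1}^n|\dT_{\ell-1}^*|(\wh{\bs\theta}_\ell-\bs\theta)(\wh{\bs\theta}_\ell-\bs\theta)^t=\bs\Lambda.
\]
\end{Theorem}

The same condition characterizes asymptotic normality.

\begin{Theorem}\label{th:clt}
Under \hyp{H.1-4} and \hyp{N.1}, the following statements are equivalent.
\begin{itemize}
\item[(i)] \stab{4} holds.
\item[(ii)] Under $\dP_{\nex}$, $|\dT_{n-1}^*|^{1/2}(\wh{\bs\theta}_n-\bs\theta)$ converges in law to a centered Gaussian vector.
\item[(iii)] Under $\dP_{\nex}$, this sequence is tight.
\end{itemize}
When they hold, the limit is $\cN(0,\bs\Lambda)$.
\end{Theorem}

For the noise covariances we only give sufficient conditions.

\begin{Theorem}\label{th:var}
Assume \hyp{H.1-4}, \stab{4}, and that the support of $\mu$ has at least three points. Then $\wh{\bs\sigma}_n\to\bs\sigma$ and $\wh{\bs\rho}_n\to\bs\rho$ a.s. on $\nex$. If \stab{8} holds, then under $\dP_{\nex}$,
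\[
|\dT_{n-1}^*|^{1/2}(\wh{\bs\sigma}_n-\bs\sigma)\xrightarrow{\mathcal L}\cN(0,\bs U^{-1}\bs\Gamma^\sigma\bs U^{-1}),\qquad
|\dT_{n-1}^*|^{1/2}(\wh{\bs\rho}_n-\bs\rho)\xrightarrow{\mathcal L}\cN(0,\bs V^{-1}\bs\Gamma^\rho\bs V^{-1}),
\]
and the conclusions of Theorem~\ref{th:rate} hold for $\wh{\bs\sigma}_n$ and $\wh{\bs\rho}_n$ with these covariance matrices.
\end{Theorem}

\section{Bifurcating Markov chains and laws of large numbers}\label{s:bmc}

We use the filtration $\cF_n=\sigma(X_1;\ \omega_k,\ k\in\dT_{n-1})$. Except in Section~\ref{s:nec}, we argue conditionally on $X_1$, which is then treated as a constant. A \emph{mark} is a family $\zeta_k=\zeta(\omega_k)$. The letter $C$ denotes a finite constant, possibly random in almost sure statements, which may change from line to line.

The following classical facts will be used repeatedly; see \cite{BE65} for the first and \cite[Chapter 2]{HH80} for the others. Let $1\leq r\leq2$.
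\begin{itemize}
\item (von Bahr-Esseen) If the $R_k$ are independent and centered, then $\dE[|\sum R_k|^r]\leq2\sum\dE[|R_k|^r]$.
\item (L\'evy) If $E_n\in\cF_{n+1}$, then $\{E_n\text{ infinitely often}\}=\{\sum\dP(E_n|\cF_n)=\infty\}$ a.s. This holds for any filtration.
\item (Chow) If $R_n$ is $\cF_{n+1}$-measurable and $\dE[R_n|\cF_n]=0$, then $\sum R_n$ and $\sum|R_n|^r$ converge a.s. on $\{\sum\dE[|R_n|^r|\cF_n]<\infty\}$.
\item A martingale with bounded increments a.s. does not tend to $-\infty$.
\end{itemize}
All our normalizations grow geometrically, so that almost sure limits for sums over $\dG_n^*$ carry over to sums over $\dT_n^*$ by Toeplitz' lemma. In particular $|\dT_{n-1}^*|\sim Wm^n/(m-1)$ on $\nex$.

\subsection{The induced Markov chain}

For $k\in\dG_n$ and $\ell\leq n$, let $k_\ell$ be the ancestor of $k$ in $\dG_\ell$, and let $\Pi_k^\ell=B_{k_{\ell+1}}\cdots B_{k_n}$. With the convention $A_1=X_1$, we have $X_k=\sum_{j=0}^nA_{k_j}\Pi_k^j$. By \emph{cutting at generation $\ell$} we mean the decomposition
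\[
X_k=X_k'+X_k'',\qquad X_k'=\sum_{j=\ell+1}^nA_{k_j}\Pi_k^j,\qquad X_k''=X_{k_\ell}\Pi_k^\ell.
\]
Thus $X'$ is the R-BAR process restarted from $0$ in every cell of $\dG_\ell$.

Let $(A^{(j)},B^{(j)})$ be i.i.d. copies of $(A,B)$. The induced chain of \cite{Guy07,DM10} is defined by $Y_0=X_1$ and $Y_j=A^{(j)}+B^{(j)}Y_{j-1}$. By induction on $n$, for all $F\geq0$,
\begin{equation}\label{many}
\dE\Big[\sg F\big((A_{k_j},B_{k_j})_{1\leq j\leq n}\big)\Big]=m^n\,\dE\Big[F\big((A^{(j)},B^{(j)})_{1\leq j\leq n}\big)\Big].
\end{equation}
For $s\geq1$, Minkowski's inequality gives
\begin{equation}\label{mink}
\|Y_n\|_s\leq|X_1|\,\|B\|_s^n+\|A\|_s\sum_{j<n}\|B\|_s^j.
\end{equation}
Under \stab{s}, the series $\sum_{j\geq0}B^{(1)}\cdots B^{(j)}A^{(j+1)}$ converges in $L^s$ and its law is $\mu$. Reversing the order of the coefficients shows that every $|Y_n|$ is stochastically dominated by
\[
\ol Y=\sum_{j\geq0}|B^{(1)}\cdots B^{(j)}|\,(|X_1|+|A^{(j+1)}|)\in L^s.
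\]

\subsection{Laws of large numbers}

\begin{Lemma}\label{l:iid}
Let $H_1$ be an integrable function of $(\omega_l)_{l\geq1}$, and let $H_k$ be the same function evaluated on the subtree rooted at $k$. Then $m^{-n}\sg H_k\to W\dE[H_1]$ a.s.
\end{Lemma}

\begin{proof}
Given $\cF_n$, the $H_k$, $k\in\dG_n^*$, are independent copies of $H_1$. As $\sum m^n\dP(|H_1|>m^n)<\infty$, we may replace $H_k$ by $H_k\ind{|H_k|\leq m^n}$ for large $n$. After centering and dividing by $m^n$, the truncated sum has a second moment at most $m^{-n}\dE[H_1^2\ind{|H_1|\leq m^n}]$, which is summable in $n$.
\end{proof}

\begin{Theorem}\label{th:lln}
Assume \stab{s} for some $s\geq1$. Let $\zeta$ be an integrable mark and let $f$ satisfy $|f(x)-f(y)|\leq C|x-y|(1+|x|+|y|)^{s-1}$. Then
\[
\lim_{n\to\infty}m^{-n}\sg f(X_k)\zeta_k=W\langle\mu,f\rangle\dE[\zeta_1]\qquad\text{a.s.}
\]
\end{Theorem}

\begin{proof}
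For a family $y=(y_k)$, set $\|y\|_{(n)}=(m^{-n}\sg|y_k|^s|\zeta_k|)^{1/s}$. Fix $\vartheta\in(\dE[|B|^s],1)$. By (\ref{many}),
\[
H_1=\sum_{j\geq1}(m\vartheta)^{-j}\sum_{k\in\dG_j^*}|A_{k_1}\Pi_k^1|^s|\zeta_k|
\]
is integrable. For $1\leq\ell\leq n$, Lemma~\ref{l:iid} then yields
\[
\|(A_{k_\ell}\Pi_k^\ell)_k\|_{(n)}^s\leq\vartheta^{n-\ell+1}m^{-(\ell-1)}\sum_{l\in\dG_{\ell-1}^*}H_l\leq C\vartheta^{n-\ell},
\]
with $C$ a.s. finite and independent of $\ell$ and $n$. The bound $C\vartheta^{n}$ also holds for $\ell=0$, because $\sum_n\vartheta^{-n}\|(\Pi_k^0)_k\|_{(n)}^s$ is integrable.

Cut at generation $n-r$. Minkowski's inequality gives $\|X''\|_{(n)}\leq C\vartheta^{r/s}$ and $\|X\|_{(n)}+\|X'\|_{(n)}\leq C$. Moreover $\|1\|_{(n)}\leq C$ by Lemma~\ref{l:iid}. By H\"older's inequality, for all $n\geq r$,
\[
m^{-n}\sg|f(X_k)-f(X_k')|\,|\zeta_k|\leq C\vartheta^{r/s}.
\]
For fixed $r$, Lemma~\ref{l:iid} applied to generation $n-r$ shows that $m^{-n}\sg f(X_k')\zeta_k$ tends to $W\dE[f(Y_r)|Y_0=0]\dE[\zeta_1]$. Finally $\dE[f(Y_r)|Y_0=0]\to\langle\mu,f\rangle$ as $r\to\infty$, because the series defining $\mu$ converges in $L^s$.
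\end{proof}

The entries of $\bs\phi\bs\phi^t$ and $\bs D$ are polynomials of degree at most $2$ in $x$, and the coefficients of $\bs D$ are centered marks. In view of (\ref{normal}), this settles the stable case.

\begin{Corollary}\label{c:stable}
If $\lambda<1$ and \hyp{N.1} holds, then $\bs S_n/|\dT_n^*|\to\bs S$ and $\wh{\bs\theta}_n\to\bs\theta$ a.s. on $\nex$.
\end{Corollary}

\subsection{A lower bound for the fluctuations}

All our necessary conditions come from the next lemma. Let $\cG_n=\cF_n\vee\sigma(\bs\xi_k,\ k\in\dG_n)$. We first note that if $x_k\geq0$ are finitely many constants and the events $E_k$ have probability at least $\alpha$, then
\begin{equation}\label{half}
\dP\Big(\sum x_k\mathbbm 1_{E_k}\geq\frac\alpha2\sum x_k\Big)\geq\frac\alpha2.
\end{equation}
Indeed, the ratio of the two sums lies in $[0,1]$ and has mean at least $\alpha$.

\begin{Lemma}\label{l:anti}
There exist $K,\gamma>0$ such that, for all $n$ and all $\cG_n$-measurable $t$ and $(w_k)$,
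\[
\dP\Big(\Big|t+\sg w_k\eps_{2k}\Big|\geq\gamma s\ \Big|\ \cG_n\Big)\geq\gamma,\qquad\text{where}\quad s^2=\sg\xi_k^0w_k^2X_k^2\ind{|X_k|\geq K}.
\]
\end{Lemma}

\begin{proof}
Let $(\veps',\eta')$ be an independent copy of the noise. As $\eta_2$ is not constant, there exist $K,\alpha>0$ such that
\[
\dP\big(|\veps_2-\veps_2'+(\eta_2-\eta_2')x|\geq\alpha|x|\big)\geq\alpha\qquad\text{for }|x|\geq K.
\]
Given $\cG_n$, the variables $R_k=\xi_k^0w_k(\veps_{2k}-\veps_{2k}'+(\eta_{2k}-\eta_{2k}')X_k)$ are independent and symmetric. By (\ref{half}), $\sum R_k^2\geq\alpha^3s^2/2$ with probability at least $\alpha/2$. Given the $|R_k|$, one has $\dE[(\sum R_k)^4]\leq3(\sum R_k^2)^2$, so that $(\sum R_k)^2\geq\frac14\sum R_k^2$ with probability at least $3/16$ by the Paley-Zygmund inequality. The result follows, since $\sum R_k$ is the difference of two conditionally independent copies of $t+\sum w_k\eps_{2k}$.
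\end{proof}

\section{Branching random walk and consistency}\label{s:brw}

In this section $\lambda\geq1$ and \hyp{N.1} holds.

\subsection{Preliminaries}\label{s:prelim}

Since $\beta<\sqrt\lambda\leq\lambda$, we may set $x_0=-\dE[AB]/(\lambda-\beta)$. The process $X_k-x_0$ is an R-BAR process satisfying the same assumptions, with $A$ replaced by $A+(B-1)x_0$. This translation leaves $\wh b_n-b$ unchanged and adds $x_0(\wh b_n-b)$ to $\wh a_n-a$, and likewise for the odd cells. It therefore affects none of the properties in Theorems~\ref{th:slopes}, \ref{th:vector} and \ref{th:clt}(iii). Hence we may assume that $\dE[AB]=0$. Then
\[
\dE[(A+Bx)^2]=\lambda x^2+\tau^2,\qquad\text{where }\tau^2=\dE[A^2]>0\text{ by \hyp{N.1}}.
\]
Let $\psi(x)=x^2+v$, where $v=\tau^2/(\lambda-1)$ if $\lambda>1$, and $v$ is any positive constant if $\lambda=1$. In the latter case its value has no effect on the statements below. Set
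\[
Z_n=\sg\psi(X_k),\qquad\ol Z_n=Z_0+\cdots+Z_n,\qquad L_n=(m\lambda)^{-n}Z_n.
\]
Then
\begin{equation}\label{rec}
Z_{n+1}=m\lambda Z_n+m\tau^2|\dG_n^*|\ind{\lambda=1}+\Delta_n,\qquad\dE[\Delta_n|\cF_n]=0.
\end{equation}
In particular, $(L_n)$ is a martingale if $\lambda>1$. As $\psi(A+Bx)\leq C(1+A^2+B^2)\psi(x)$, the von Bahr-Esseen inequality gives
\begin{equation}\label{vbe}
\dE[|\Delta_n|^r|\cF_n]\leq C\sg\psi(X_k)^r,\qquad1\leq r\leq p.
\end{equation}
Finally, let $\Theta$ be a random variable with law defined by $\dE[f(\Theta)]=\lambda^{-1}\dE[B^2f(\log(B^2/(m\lambda)))]$. Its Laplace transform
\[
\Phi(t)=\dE[e^{t\Theta}]=\frac{m\,\dE[|B|^{2+2t}]}{(m\lambda)^{1+t}}
\]
is finite on $(-1,p-1]$ and smooth in the interior. One has $\Phi(0)=1$ and $\Phi'(0)=\dE[\Theta]=-h$. Condition \hyp{N.2} means that $\Theta$ is not a.s. zero.

\subsection{The delocalized phase}

Set $u_n=(m\lambda)^n$ if $\lambda>1$, and $u_n=nm^n$ if $\lambda=1$.

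\begin{Proposition}\label{p:deloc}
Assume (\ref{C}). Let $\zeta_k$ be one of the marks $\xi_k^i-q_i$ and $\xi_k^i\eta_{2k+i}$. Then a.s. on $\nex$, $u_n^{-1}\sg X_k^2$ has a finite positive limit and $u_n^{-1}\sg X_k^2\zeta_k\to0$. If $\lambda>1$, the latter convergence is exponentially fast.
\end{Proposition}

\begin{proof}[Proof for $\lambda>1$]
As $h>0$, there is $r=1+t\in(1,p]$ with $\Phi(t)<1$. Since $\|B\|_{2r}>1$, (\ref{many}) and (\ref{mink}) give
\[
u_n^{-r}\,\dE\Big[\sg\psi(X_k)^r\Big]\leq C\psi(X_1)^r\Phi(t)^n,
\]
with $C$ independent of $X_1$. The statement on $\zeta$ follows from the von Bahr-Esseen inequality and the Borel-Cantelli lemma.

By (\ref{vbe}), $L_n$ converges a.s. and in $L^r$ to a limit $L$ with $\dE[L]=\psi(X_1)$ and $\dE[L^r]\leq C\psi(X_1)^r$. H\"older's inequality gives $\dP(L>0)\geq c_0$, with $c_0>0$ independent of $X_1$. By the branching property, $\dP(L=0|\cF_n)\leq(1-c_0)^{|\dG_n^*|}$, so that $L>0$ a.s. on $\nex$. Finally $u_n^{-1}\sg X_k^2=L_n-vW_n\lambda^{-n}\to L$.
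\end{proof}

\begin{proof}[Proof for $\lambda=1$]
Let $j$ be a large integer and cut at generation $\ell=4^j$. For $\ell\leq n\leq8^{j+1}$, set $L_n'=m^{-n}\sg X_k'^2$ and $L_n''=m^{-n}\sg X_k''^2$.

We first deal with $X'$. Let $t=8^{-j/2}$ and $r=1+t$. As $h\geq0$, Taylor's formula gives $\Phi(t)\leq e^{Ct^2}$, so that $1\leq\dE[|B|^{2r}]\leq m^te^{Ct^2}$. Using (\ref{many}), (\ref{mink}) and $t^2n\leq8$, we obtain
\[
m^{-nr}\dE\Big[\sg(1+X_k'^2)^r\Big]\leq Cn^4m^{-nt}m^{t(n-\ell)}\leq C8^{4j}m^{-2^{j/2}}=:\pi_j.
\]
By the von Bahr-Esseen inequality, each of the variables
\[
L_{n+1}'-L_n'-\tau^2W_n,\qquad m^{-n}\sg X_k'^2\zeta_k,\qquad m^{-n}\sg X_k'^2(|\zeta_k|-\dE[|\zeta_1|])
\]
has an $r$-th absolute moment at most $C\pi_j$. The probability that one of them exceeds $8^{-j}$ in absolute value, for some $\ell\leq n\leq8^{j+1}$, is thus at most $C8^{3j}\pi_j$, which is summable in $j$. Since $L'_\ell=0$, it follows that a.s., uniformly in $8^j\leq n<8^{j+1}$ as $j\to\infty$,
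\[
\frac{L_n'}n\to\tau^2W,\qquad\sg X_k'^2\zeta_k=o(u_n),\qquad\sg X_k'^2|\zeta_k|=O(u_n).
\]

We now turn to $X''$. The sequence $(L_n'')_{n\geq\ell}$ is a nonnegative martingale with mean $X_1^2+\tau^24^j$. By Doob's inequality and the Borel-Cantelli lemma, $\sup_{n\geq\ell}L_n''\leq6^j$ for all large $j$. As $|\zeta_k|\leq C(1+\xi_k^0B_{2k}^2+\xi_k^1B_{2k+1}^2)$, we get for $n\geq8^j$
\[
\sg X_k''^2(1+|\zeta_k|)\leq Cm^n(L_n''+L_{n+1}'')=o(u_n).
\]
It remains to expand $X_k^2=(X_k'+X_k'')^2$ and to bound the cross terms by the Cauchy-Schwarz inequality.
\end{proof}

\subsection{The localized phase}

Let $\cD$ be the event that $\nex$ occurs and $\max_{k\in\dG_n^*}\psi(X_k)/\ol Z_n\to0$.

\begin{Proposition}\label{p:loc}
If \hyp{N.2} holds and (\ref{C}) fails, then $\dP(\cD)=0$.
\end{Proposition}

This is an immediate consequence of the next two lemmas. The first says that $Z_n$ grows like its expectation on $\cD$, and the second that it a.s. does not. The first step of the first proof is the one inspired by \cite{CH06}.

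\begin{Lemma}\label{l:regular}
Assume \hyp{N.2} and $h\leq0$. Then a.s. on $\cD$, $\lim L_n>0$ if $\lambda>1$, and $L_n/n\to\tau^2W$ if $\lambda=1$.
\end{Lemma}

\begin{proof}
\emph{First step.} We show that a.s. on $\cD$,
\begin{equation}\label{summable}
\sum_n\sg\big(\psi(X_k)/\ol Z_n\big)^p<\infty.
\end{equation}
As $\dE[\Theta]\geq0$ and $\Theta$ is not a.s. zero, Jensen's inequality gives $\Phi(p-1)>1$. We can thus choose $\alpha\in(0,1)$ such that $\ol m=m\lambda+2\alpha$ satisfies $m\dE[|B|^{2p}]>\ol m^{\,p}$. If $\lambda=1$, take $v\geq m\tau^2/\alpha$. Let $\widetilde Z_n=Z_n+\alpha\ol Z_{n-1}$, with $\ol Z_{-1}=0$. Then $\alpha\ol Z_n\leq\widetilde Z_n\leq\ol Z_n$, and $\dE[\widetilde Z_{n+1}|\cF_n]\leq\ol m\widetilde Z_n$ by (\ref{rec}). For $k\in\dG_n^*$, set $w_k=\psi(X_k)/\widetilde Z_n$, and let $I_n=\sg w_k^p\in[0,1]$.

Fix $k\in\dG_n^*$. We can write $\widetilde Z_{n+1}$ as the contribution of the daughters of $k$ plus a nonnegative remainder. Given $\cF_n$, the remainder is independent of $\omega_k$ and has mean at most $\ol m\widetilde Z_n$. Applying Jensen's inequality to this remainder and summing over $k$ gives
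\[
\dE[I_{n+1}|\cF_n]\geq\sg w_k^pF(X_k,w_k),\qquad F(x,w)=\dE\Big[\frac{R_0(x)^p+R_1(x)^p}{(wR_0(x)+wR_1(x)+\ol m)^p}\Big],
\]
where $R_i(x)=\xi_1^i\psi(A_{2+i}+B_{2+i}x)/\psi(x)$. By Fatou's lemma, the lower limit of $F(x,w)$ as $|x|\to\infty$ and $w\to0$ is at least $m\dE[|B|^{2p}]/\ol m^{\,p}>1$. Hence there are $c_0,K_0>0$ such that $F(x,w)\geq1+c_0$ when $|x|\geq K_0$ and $w\leq1/K_0$. As $\widetilde Z_n\geq v|\dG_n^*|$, the cells with $|X_k|<K_0$ contribute at most $C|\dG_n^*|^{1-p}$ to $I_n$. So on $\cD$, for all large $n$,
\[
\dE[I_{n+1}|\cF_n]-I_n\geq c_0I_n-C|\dG_n^*|^{1-p}.
\]
The last term is summable on $\nex$. On $\cD\cap\{\sum I_n=\infty\}$, the martingale $I_n-\sum_{j<n}(\dE[I_{j+1}|\cF_j]-I_j)$ therefore tends to $-\infty$. Its increments are bounded, so this event is negligible, which proves (\ref{summable}).

\emph{Second step.} We show that $z_n=Z_n/\ol Z_n$ is bounded away from $0$ on $\cD$. By (\ref{summable}), (\ref{vbe}) and Chow's theorem, $\Delta_n=o(\ol Z_n)$. Hence $z_{n+1}=y_n/(1+y_n)$, where $y_n=Z_{n+1}/\ol Z_n\geq mz_n-o(1)$. Let $c_1=(m-1)/(2m)$. As $mc_1/(1+mc_1)>c_1$, the inequality $z_n\geq c_1$ implies $z_{n+1}\geq c_1$ for large $n$. Moreover $z_n\geq c_1$ infinitely often. Otherwise $\ol Z_n=\ol Z_{n-1}/(1-z_n)$ would be $O((1-c_1)^{-n})=o(m^n)$, whereas $\ol Z_n\geq v|\dG_n^*|$.

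\emph{Third step.} We may now replace $\ol Z_n$ by $Z_n$ in (\ref{summable}). Let $f_n=\Delta_n/(m\lambda Z_n)$. By Chow's theorem, $\sum f_n$ and $\sum f_n^2$ converge on $\cD$. Thus, for $n_0$ large, $P_n=\prod_{n_0\leq j<n}(1+f_j)$ has a finite positive limit. Equation (\ref{rec}) reads $L_{n+1}=(1+f_n)L_n+\tau^2W_n\ind{\lambda=1}$, whence
\[
L_n=P_n\Big(L_{n_0}+\tau^2\ind{\lambda=1}\sum_{j=n_0}^{n-1}\frac{W_j}{P_{j+1}}\Big).
\]
Both conclusions follow.
\end{proof}

\begin{Lemma}\label{l:loss}
If $\lambda>1$, $h\leq0$ and \hyp{N.2} holds, then $L_n\to0$ a.s. If $\lambda=1$ and $h<0$, there is $\alpha<1$ such that $\liminf L_n/n\leq\alpha\tau^2W$ a.s.
\end{Lemma}

\begin{proof}
Let $\lambda>1$. Biggins' martingale $\mathcal B_n=(m\lambda)^{-n}\sg(\Pi_k^0)^2$ tends to $0$ \cite{Big77,Lyo97}; we recall why. One has $\dP(\sup\mathcal B_n>y)\leq1/y$. On the complementary event, $(\Pi_k^0)^2\leq y(m\lambda)^j$ for all $j$ and all $k\in\dG_j^*$. By (\ref{many}), with i.i.d. copies $\Theta_j$ of $\Theta$,
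\[
\dE\big[\mathcal B_n\ind{\sup_j\mathcal B_j\leq y}\big]\leq\dP\Big(\max_{j\leq n}(\Theta_1+\cdots+\Theta_j)\leq\log y\Big).
\]
This tends to $0$, because a non-trivial random walk with nonnegative mean is unbounded above.

Now cut at a fixed generation $\ell$. The sum $(m\lambda)^{-n}\sg X_k''^2$ is a finite linear combination of copies of $\mathcal B_{n-\ell}$, so it tends to $0$. The sum $(m\lambda)^{-n}\sg X_k'^2$ has mean at most $\tau^2\lambda^{-\ell}/(\lambda-1)$. As $\ell$ is arbitrary, the martingale $L_n$ tends to $0$ in probability, hence a.s.

Let $\lambda=1$ and $h<0$. There is $t\in(-1/2,0)$ with $\Phi(t)<1$. With $s=2+2t$, this means $\dE[|B|^s]<m^t<1$. Choose $\alpha\in(0,1)$ such that $\dE[|B|^s]^\alpha<m^t$, and cut at generation $\ell=n-\lceil\alpha n\rceil$. Since $s<2$ and $\sup_\ell\|Y_\ell\|_s<\infty$,
\[
\dE\Big[\Big(m^{-n}\sg X_k''^2\Big)^{s/2}\Big]\leq m^{-ns/2}\,\dE\Big[\sg|X_k''|^s\Big]\leq C\big(m^{-t}\dE[|B|^s]^\alpha\big)^n.
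\]
Hence $m^{-n}\sg X_k''^2\to0$ a.s., and $\liminf L_n/n=\liminf u_n^{-1}\sg X_k'^2$. For $j\leq\ell$, one has $\dE[m^{-n}\sg X_k'^2|\cF_j]=\tau^2\lceil\alpha n\rceil W_j$. Fatou's lemma gives $\dE[\liminf L_n/n\,|\,\cF_j]\leq\alpha\tau^2W_j$, and we let $j\to\infty$.
\end{proof}

\subsection{Consistency of the estimators}

By Corollary~\ref{c:stable} only the case $\lambda\geq1$ remains, and by symmetry it suffices to consider even cells. Set
\[
\nu_n=\sum_{k\in\dT_n}\delta_{2k},\qquad\ol X_n=\frac1{\nu_n}\sum_{k\in\dT_n}\delta_{2k}X_k,\qquad\ol\eps_n=\frac1{\nu_n}\sum_{k\in\dT_n}\eps_{2k}.
\]
Lemma~\ref{l:iid} gives $\nu_n\sim q_0|\dT_n^*|$ on $\nex$. As soon as the denominator below is positive,
\begin{equation}\label{ols}
\wh b_{n+1}-b=\frac{\sum_{k\in\dT_n}(X_k-\ol X_n)\eps_{2k}}{\sum_{k\in\dT_n}\delta_{2k}(X_k-\ol X_n)^2},\qquad
\wh a_{n+1}-a=\ol\eps_n-\ol X_n(\wh b_{n+1}-b).
\end{equation}

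\begin{proof}[Proof of Theorem~\ref{th:slopes}]
Assume (\ref{C}). If $\zeta$ is a centered square-integrable mark, then $\sg\zeta_k$ and $\sg X_k\zeta_k$ have second moments $O(u_n)$. They are therefore a.s. $O(nu_n^{1/2})$. It follows that $\Sigma_n=\sg X_k$ satisfies
\[
\Sigma_{n+1}=m\beta\Sigma_n+O(m^n+nu_n^{1/2}),\qquad\sg\xi_k^0X_k=q_0\Sigma_n+O(nu_n^{1/2}).
\]
Solving the recursion gives, a.s. on $\nex$,
\begin{equation}\label{mean}
\ol X_n=O(1)\ \text{ if }\lambda=1,\qquad\ol X_n=O(n^2\chi^n)\ \text{ if }\lambda>1,
\end{equation}
where $\chi=\max(1,|\beta|,\sqrt{\lambda/m})$. When $\lambda>1$, one has $\chi<\sqrt\lambda$. So $\nu_n\ol X_n^2=o(u_n)$ in both cases. By Proposition~\ref{p:deloc}, the denominator in (\ref{ols}) is then equivalent to a positive multiple of $u_n$. The numerator is
\[
\sum_{k\in\dT_n}\delta_{2k}\eta_{2k}X_k^2+O\big(nu_n^{1/2}(1+|\ol X_n|)\big)=\sum_{k\in\dT_n}\delta_{2k}\eta_{2k}X_k^2+O(nm^{-n/2}u_n).
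\]
By Proposition~\ref{p:deloc} again, $\wh b_n\to b$, exponentially fast if $\lambda>1$.

Assume now that (\ref{C}) fails, and let $K$, $\gamma$ be as in Lemma~\ref{l:anti}. For $\alpha>0$, let $E_n^\alpha\in\cF_n$ be the event that $\nu_{n-1}\geq4/\alpha$ and that the first cell $k\in\dG_n^*$ maximizing $|X_k|$ satisfies $X_k^2\geq\max(\alpha\ol Z_n,K^2)$. On $\nex$, $\nu_n$ and $\ol Z_n$ tend to infinity. By Proposition~\ref{p:loc}, a.s. on $\nex$ there is thus a rational $\alpha>0$ for which $E_n^\alpha$ occurs infinitely often.

On $E_n^\alpha$, one has $\ol X_n^2\leq\ol Z_n/\nu_n\leq X_k^2/4$. If in addition $\xi_k^0=1$, the denominator in (\ref{ols}) lies in $(0,\ol Z_n]$. The coefficient $w_k$ of $\eps_{2k}$ in $\wh b_{n+1}-b$ then satisfies $|w_kX_k|\geq\alpha/2$. Lemma~\ref{l:anti} gives
\[
\dP\big(|\wh b_{n+1}-b|\geq\gamma\alpha/2\ \big|\ \cF_n\big)\geq q_0\gamma\qquad\text{on }E_n^\alpha,
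\]
and we conclude by L\'evy's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:vector}]
By Theorem~\ref{th:slopes}, we may assume (\ref{C}). If $\lambda<m$, then $\ol\eps_n=O(nu_n^{1/2}m^{-n})\to0$. Moreover $\chi=1$, so that $\ol X_n(\wh b_{n+1}-b)\to0$ by (\ref{mean}) and the rate obtained above. Hence $\wh a_n\to a$.

If $\lambda\geq m$, then $\chi=\sqrt{\lambda/m}\geq1$ and $\ol X_n(\wh b_{n+1}-b)=o(\chi^n)$. Apply Lemma~\ref{l:anti} with $w_k=1$. By Proposition~\ref{p:deloc}, the corresponding $s^2$ is equivalent to a positive multiple of $u_n=(m\chi)^{2n}$. L\'evy's lemma for the filtration $(\cG_n)$ gives $\limsup\chi^{-n}|\ol\eps_n|>0$ a.s. on $\nex$. By (\ref{ols}), $\wh a_n$ does not converge to $a$.
\end{proof}

\section{Martingales and convergence rate}\label{s:mart}

\subsection{Martingales on Galton-Watson trees}

\begin{Theorem}\label{th:mart}
Let $q\geq1$ be an integer and assume \stab{2q}. Let $g(x,\omega)=\sum_{j=0}^qx^jg_j(\omega)$, where the $g_j$ are centered square-integrable marks. Set $M_n=\sum_{k\in\dT_{n-1}^*}g(X_k,\omega_k)$ and $\sigma^2=\dE[g(Y,\omega_1)^2]$. Then $M_n/|\dT_{n-1}^*|^{1/2}$ converges in law to $\cN(0,\sigma^2)$ under $\dP_{\nex}$, and a.s. on $\nex$,
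\[
\limsup_{n\to\infty}\frac{M_n}{(2|\dT_{n-1}^*|\log n)^{1/2}}=\sigma,\qquad\lim_{n\to\infty}\frac1n\sum_{\ell=1}^n\frac{M_\ell^2}{|\dT_{\ell-1}^*|}=\sigma^2.
\]
\end{Theorem}

We may assume that $\sigma>0$. Otherwise, append an independent random sign $\varsigma_k$ to $\omega_k$, write $g=(g+\alpha\varsigma)-\alpha\varsigma$, and let $\alpha\to0$. The proof relies on a Gaussian approximation for blocks of $r$ generations. Let $F_\cN$ be the standard normal distribution function and let $\sigma_r^2=\sigma^2(m^r-1)/(m-1)$.

\begin{Lemma}\label{l:block}
Fix $r\geq1$. There are $\cF_{n+r}$-measurable variables $N_n$ with $\dE[N_n|\cF_n]=0$ such that, setting $s_n^2=\dE[N_n^2|\cF_n]$, a.s. on $\nex$,
\begin{gather*}
M_{n+r}-M_n=N_n+o(m^{n/2}),\qquad m^{-n}s_n^2\to W\sigma_r^2,\qquad\sup_nm^{-2n}\dE[N_n^4|\cF_n]<\infty,\\
\sum_n\sup_y\big|\dP(N_n\leq ys_n|\cF_n)-F_\cN(y)\big|<\infty.
\end{gather*}
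\end{Lemma}

\begin{proof}
Write $M_{n+r}-M_n=\sg D_k$, where $D_k$ collects the terms from the first $r$ generations of the subtree rooted at $k$. By (\ref{model}), $D_k$ is a polynomial of degree at most $q$ in $X_k$. Its coefficients are centered square-integrable functions of the $\omega_l$ in this subtree. Given $\cF_n$, the $D_k$ are independent. By orthogonality of the terms and invariance of $\mu$, the function $x\mapsto\dE[D_k^2|X_k=x]$ has $\mu$-integral $\sigma_r^2$. It is a polynomial of degree at most $2q$, so Theorem~\ref{th:lln} gives $m^{-n}\sg\dE[D_k^2|\cF_n]\to W\sigma_r^2$.

Let $D_k'=D_k\ind{|D_k|\leq m^{n/2}}$ and $N_n=\sg(D_k'-\dE[D_k'|\cF_n])$. One has $|D_k|\leq G_k(1+|X_k|^q)$, where $G_k$ is the sum of the absolute values of the coefficients. Let $H=G(1+\ol Y^q)\in L^2$, with $G$ a copy of $G_k$ independent of $\ol Y$. By (\ref{many}) and stochastic domination,
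\begin{align*}
\sum_nm^{-n/2}\,\dE\Big[\sg|D_k-D_k'|\Big]&\leq\sum_nm^{n/2}\dE\big[H\ind{H>m^{n/2}}\big]\leq C\dE[H^2],\\
\sum_nm^{-3n/2}\,\dE\Big[\sg|D_k'|^3\Big]&\leq\sum_nm^{-n/2}\dE\big[(H\wedge m^{n/2})^3\big]\leq C\dE[H^2].
\end{align*}
The first line gives the first assertion.

Next, $0\leq\sum_k\dE[D_k^2|\cF_n]-s_n^2\leq2\sum_k\dE[D_k^2\ind{|D_k|>m^{n/2}}|\cF_n]$. For $y\geq1$, distinguishing whether $|X_k|>y$ or not, the last sum is at most
\[
8\,\dE[G^2]\sg(X_k^{2q}-y^{2q}/2)^++\dE\big[G^2\ind{G(1+y^q)>m^{n/2}}\big]\sg(1+|X_k|^q)^2.
\]
Divide by $m^n$, and let $n$ and then $y$ tend to infinity. By Theorem~\ref{th:lln} the limit is $0$, which gives the second assertion. The summands of $N_n$ are bounded by $2m^{n/2}$, so $\dE[N_n^4|\cF_n]\leq3s_n^4+4m^ns_n^2$, which gives the third. The last one follows from the Berry-Esseen inequality for independent summands, the bound on the third moments above, and the asymptotics of $s_n$.
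\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mart}]
The series $\sum_n(1-F_\cN(y\sqrt{2\log n}))$ converges for $y>1$. For $y<1$ it diverges along every arithmetic progression. Lemma~\ref{l:block} and L\'evy's lemma, applied along the residue classes modulo $r$, give
\[
\limsup_{n\to\infty}\frac{\pm N_n}{s_n\sqrt{2\log n}}=1\qquad\text{a.s. on }\nex.
\]
Taking $r=1$ and summing over generations yields $M_n=O((m^n\log n)^{1/2})$. For general $r$, one has $s_n^2/|\dT_{n+r-1}^*|\to\sigma^2(1-m^{-r})$. Writing $M_{n+r}=(M_{n+r}-M_n)+M_n$, we see that the upper limit in the theorem is within $Cm^{-r/2}$ of $\sigma(1-m^{-r})^{1/2}$, with $C$ independent of $r$. Letting $r\to\infty$ proves the law of the iterated logarithm.

Since $\dP(\nex|\cF_n)\to\mathbbm 1_{\nex}$, Lemma~\ref{l:block} shows that $N_n/s_n$ converges in law to $\cN(0,1)$ under $\dP_{\nex}$. By Slutsky's lemma, $(M_{n+r}-M_n)/|\dT_{n+r-1}^*|^{1/2}$ converges in law to $\cN(0,\sigma^2(1-m^{-r}))$. Moreover $\dE[M_n^2]\leq Cm^n$, so that $M_n/|\dT_{n+r-1}^*|^{1/2}$ tends to $0$ in probability when $n$ and then $r$ tend to infinity. The central limit theorem follows.

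Finally, take $r=1$, $f_n=m^{-n/2}N_n$ and $J_n=m^{-n/2}\sum_{\ell<n}N_\ell$. Then $J_n-m^{-n/2}M_n\to0$ and $\sqrt m\,J_{n+1}=J_n+f_n$. Squaring and summing,
\[
(m-1)\sum_{\ell<n}J_\ell^2+mJ_n^2=2\sum_{\ell<n}J_\ell f_\ell+\sum_{\ell<n}f_\ell^2.
\]
The conditional fourth moments of $f_n$ are bounded. By the strong law for martingales, the last sum is equivalent to $nW\sigma^2$, and $\sum J_\ell f_\ell=O(1)+o(\sum J_\ell^2)$. As $J_n^2=O(\log n)$, we get $n^{-1}\sum_{\ell<n}J_\ell^2\to W\sigma^2/(m-1)$. This is the quadratic strong law.
\end{proof}

\subsection{Rate of convergence for $\wh{\bs\theta}_n$}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
For $\bs z\in\dR^4$, apply Theorem~\ref{th:mart} with $q=2$ and $g=\bs z^t\bs S^{-1}\bs D$, so that $\sigma^2=\bs z^t\bs\Lambda\bs z$. By (\ref{normal}) and Corollary~\ref{c:stable}, a.s. on $\nex$,
\[
\limsup_{n\to\infty}\Big(\frac{|\dT_{n-1}^*|}{2\log n}\Big)^{1/2}\bs z^t(\wh{\bs\theta}_n-\bs\theta)=(\bs z^t\bs\Lambda\bs z)^{1/2}
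\]
for all $\bs z$ with rational entries. In particular the normalized error is bounded, so the identity extends to all $\bs z$. Compactness of the unit sphere gives the statement on the norm. The quadratic strong law follows from the scalar one by polarization.
\end{proof}

\section{Asymptotic normality}\label{s:clt}

\subsection{Sufficient conditions}

In Theorem~\ref{th:clt}, (i) implies (ii), with limit $\cN(0,\bs\Lambda)$, by the same application of Theorem~\ref{th:mart}, the Cram\'er-Wold device and Slutsky's lemma. Clearly (ii) implies (iii).
\medskip

\begin{proof}[Proof of Theorem~\ref{th:var}]
By Theorem~\ref{th:lln}, $\bs U_n/|\dT_n^*|\to\bs U$ a.s. on $\nex$. For $k\in\dG_\ell^*$, one has $\wh\eps_{2k}=\eps_{2k}-\xi_k^0(\wh a_\ell-a+(\wh b_\ell-b)X_k)$, and similarly for odd cells. Expanding the squares gives
\[
\bs U_{n-1}(\wh{\bs\sigma}_n-\bs\sigma)=\sum_{k\in\dT_{n-1}^*}\bs D^\sigma(X_k,\omega_k)+\sum_{\ell<n}\bs R_\ell.
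\]
Each entry of $\bs R_\ell$ is a finite sum of terms $\pi_\ell\sum_{k\in\dG_\ell^*}X_k^j\zeta_k$ with $j\leq4$, of two kinds. Either $\pi_\ell$ is a product of two entries of $\wh{\bs\theta}_\ell-\bs\theta$ and $\zeta$ is a bounded mark, or $\pi_\ell$ is one such entry and $\zeta$ is a centered square-integrable mark. The entries of $\bs D^\sigma$ are polynomials of degree at most $4$ in $x$, whose coefficients are centered square-integrable marks.

Under \stab{4}, Theorem~\ref{th:lln} and Corollary~\ref{c:stable} show that the right-hand side is $o(m^n)$, whence consistency. Under \stab{8}, Theorems~\ref{th:rate}, \ref{th:lln} and \ref{th:mart} show that terms of both kinds are $O(\log\ell)$. Thus $\sum_{\ell<n}\bs R_\ell=O(n\log n)$ is negligible, and we conclude as for $\wh{\bs\theta}_n$, using Theorem~\ref{th:mart} with $q=4$. The proof for $\wh{\bs\rho}_n$ is the same, with $\bs V_n$ and $\bs D^\rho$.
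\end{proof}

\subsection{Necessary condition}\label{s:nec}

It remains to prove that (iii) implies (i) in Theorem~\ref{th:clt}. Here $X_1$ is random. The symbols $O_P$ and $o_P$ refer to $\dP_{\nex}$. They may equally be read on the events $\{|\dG_n^*|>0\}\in\cF_n$, which decrease to $\nex$. If $\lambda\geq1$, we use the translation and the notation of Section~\ref{s:prelim}. If $\lambda<1$, we define $Z_n$ and $\ol Z_n$ with $v=1$.
\medskip

\begin{proof}[Proof of Theorem~\ref{th:clt}, first step]
Assume (iii). The first two normal equations give
\[
\sum_{k\in\dT_n}\eps_{2k}=O_P\big(|\dG_n^*|^{1/2}(1+|\ol X_n|)\big),\qquad\sum_{k\in\dT_n}X_k\eps_{2k}=O_P(m^{-n/2}\ol Z_n).
\]
Both normalizations are $\cG_n$-measurable. By Lemma~\ref{l:anti}, applied with $w_k=1$ and with $w_k=X_k$, the corresponding quantities $s$ obey the same bounds. The cells with $|X_k|<K$ contribute $O(|\dG_n^*|)$ to the sums below, and $\ol Z_n\geq v|\dG_n^*|$. Using (\ref{half}) conditionally on $\cF_n$ to remove the factors $\xi_k^0$ from the second sum, we obtain
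\begin{equation}\label{tight}
\sg\xi_k^0X_k^2=O_P\big(|\dG_n^*|(1+\ol X_n^2)\big),\qquad\sg X_k^4=O_P(m^{-n}\ol Z_n^2).
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}, second step]
We show that $\lambda\geq1$ is impossible. Let $z_n=Z_n/\ol Z_n$. By (\ref{rec}),
\[
\dE[\log(\ol Z_{n+1}/\ol Z_n)]\leq\dE[Z_{n+1}/\ol Z_n]\leq C\,\dE[z_n].
\]
On the other hand, $\liminf n^{-1}\dE[\log(\ol Z_n/\ol Z_0)]\geq\dP(\nex)\log m$ by Fatou's lemma. Hence there is $c_0>0$ such that $\cH_n=\{z_n\geq c_0\}$ has probability at least $c_0$ for infinitely many $n$. We work on $\cH_n$ along this subsequence. We say that a bound holds \emph{with high probability} if the probability that $\cH_n$ occurs and the bound fails tends to $0$. By (\ref{tight}), $\max_{k\in\dG_n^*}\psi(X_k)=o_P(Z_n)$ on $\cH_n$.

Fix $j\geq1$ and set $y_n=(|\dG_n^*|^{-1}\sg X_k^2)^{1/2}$. Given $\cF_n$, the sum $\sum_{k\in\dG_{n+j}^*}\xi_k^0X_k^2$ has mean $q_0m^j|\dG_n^*|Q_j(y_n)$, where
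\[
Q_j(y)=\lambda^jy^2+\tau^2\sum_{i<j}\lambda^i.
\]
This mean is at least a positive multiple of $Z_n$. The sum splits into independent contributions of the subtrees rooted in $\dG_n^*$. By the von Bahr-Esseen inequality, its conditional centered moment of order $p$ is at most $C_j\sg\psi(X_k)^p=o_P(Z_n^p)$. So with high probability,
\begin{equation}\label{low}
|\dG_{n+j}^*|^{-1}\sum_{k\in\dG_{n+j}^*}\xi_k^0X_k^2\geq\frac{q_0}2Q_j(y_n).
\end{equation}

We now bound $\ol X_{n+j}$. With high probability,
\[
\Big|\sum_{k\in\dT_n}\delta_{2k}X_k\Big|\leq(|\dT_n^*|\ol Z_n)^{1/2}\leq C|\dG_n^*|(1+y_n).
\]
For $1\leq i\leq j$, given $\cF_n$, the mean of $\sum_{k\in\dG_{n+i}^*}\xi_k^0X_k$ is at most $m^i|\dG_n^*|(|\beta|^iy_n+|\dE[A]|\sum_{l<i}|\beta|^l)$ in absolute value. Its standard deviation is at most $C_jZ_n^{1/2}=o(|\dG_n^*|(1+y_n))$. Choose $\chi_0$ with $\max(|\beta|,1/m)<\chi_0<\sqrt\lambda$, and with $\chi_0>1$ if $\lambda>1$. As $\nu_{n+j}\sim q_0m^{j+1}|\dG_n^*|/(m-1)$, we get with high probability
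\begin{equation}\label{up}
|\ol X_{n+j}|\leq C\sum_{i=0}^jm^{i-j}\Big(|\beta|^iy_n+\sum_{l\leq i}|\beta|^l\Big)\leq C\big(1+\chi_0^j(1+y_n)\big),
\end{equation}
where $C$ is deterministic and does not depend on $j$. Finally, both for $\lambda>1$ and for $\lambda=1$,
\[
\lim_{j\to\infty}\ \inf_{y\geq0}\ \frac{Q_j(y)}{1+\chi_0^{2j}(1+y^2)}=\infty.
\]
As $c_0$ does not depend on $j$, (\ref{low}) and (\ref{up}) contradict the first bound in (\ref{tight}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}, third step]
We now know that $\lambda<1$. By Theorem~\ref{th:lln}, $\ol Z_n=O(m^n)$, so that $|\dG_n^*|^{-1}\sg X_k^4=O_P(1)$ by (\ref{tight}). Applying Theorem~\ref{th:lln} to $f(x)=x^4\wedge y$ and letting $y\to\infty$ shows that $\mu$ has a finite fourth moment. By invariance, $A+Bx\in L^4$ for $\mu$-almost every $x$. As $\mu$ is not a Dirac mass, $A$ and $B$ are in $L^4$.

Run two copies of the induced chain with the same coefficients, from independent starting points $Y$ and $Y'$ of law $\mu$. Their difference at time $n$ is $B^{(1)}\cdots B^{(n)}(Y-Y')$, which tends to $0$ in $L^2$. Its fourth power is uniformly integrable, because both chains have law $\mu$ at all times. Therefore $\dE[B^4]^n\,\dE[(Y-Y')^4]\to0$, and $\dE[B^4]<1$.
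\end{proof}

\section{Application to real data}\label{s:data}

For the E.~coli growth rates analysed in \cite{SGM12}, the reported estimates are $\wh b=0.0266$ and $\wh d=0.1706$ for the slopes, and $0.2431$ for the variance of $\eta$. Suppose, for illustration, that the noise is Gaussian with these values. Then
\[
\dE[B^{16}]\geq15!!\,(0.2431)^8>24,\qquad\dE[B^8]<0.56,\qquad\dE[B^4]<0.23.
\]
The fitted model thus violates the assumptions of the central limit theorems of \cite{SGM12,BB12}. It satisfies those of Theorems~\ref{th:rate}, \ref{th:clt} and \ref{th:var}, so that both $\wh{\bs\theta}_n$ and the covariance estimators are asymptotically normal under this model.

Beyond the stable regime, the shape of the law of $\eta$ matters. Take a fully observed tree with $b=d=0$, and $\veps$ Gaussian and independent of $\eta$. If $\eta$ is uniform on $[-l,l]$, then $h=2/3-\log(3/2)>0$. The slopes are consistently estimated for every $l$. The vector $\wh{\bs\theta}_n$ is strongly consistent if and only if $l^2<6$, and asymptotically normal at the usual rate if and only if $l^4<5$. The corresponding sufficient conditions of \cite{SGM12} are $l^8<9$ and $l^{16}<17$. If $\eta$ is Gaussian, then $h=\gamma_E+2\log2-2<0$, where $\gamma_E$ is Euler's constant. In that case the slope estimators are strongly consistent if and only if the variance of $\eta$ is less than $1$.

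\end{document}
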